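# Quantum dynamical R-matrices of classical type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Varchenko classified the quantum dynamical R-matrices of Hecke type on a module whose weights form a basis of $\mathfrak h^*$. We extend their classification to modules that also contain opposite weights and the weight zero, in particular to the vector representations of all classical Lie algebras. The Hecke condition with parameters $p,q$ is imposed only on the nonzero weight spaces of $V\otimes V$. For $q\ne p$ we assume no relation on the zero weight space, and prove that either a Hecke or a cubic relation holds there. For $q=p$ we classify the unitary solutions. The lists are explicit and include all degenerate solutions and all roots of unity $q/p\neq-1$.

## Introduction

Let $\mathfrak h$ be a finite dimensional abelian Lie algebra and $V$ a finite dimensional diagonalizable $\mathfrak h$-module. A quantum dynamical R-matrix with step $\gamma$ is an invertible meromorphic function $R:\mathfrak h^*\to\mathrm{End}_{\mathfrak h}(V\otimes V)$ satisfying
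$$R^{12}(\lambda-\gamma h^{(3)})R^{13}(\lambda)R^{23}(\lambda-\gamma h^{(1)})=R^{23}(\lambda)R^{13}(\lambda-\gamma h^{(2)})R^{12}(\lambda).\tag1$$

Etingof and Varchenko [EV, Theorems 1.2, 1.3] classified the solutions of Hecke type when the weights of $V$ form a basis of $\mathfrak h^*$. Avan, Billaud and Rollet [ABR] removed the Hecke condition for the same $V$. In that setting every weight of $V\otimes V$ has multiplicity at most two. The survey [E] notes that no classification is available for more complicated pairs $(\mathfrak h,V)$. The closest results we know are three classifications of related objects:

- constant solutions on a module with weights $-1,0,1$ [HMR];
- braided categories with orthogonal or symplectic fusion rules [TW];
- classical dynamical r-matrices [S].

Our goal is to solve (1) when $V$ may also contain pairs of opposite weights and the weight zero. The zero weight space of $V\otimes V$ then has arbitrary dimension. We do not assume that $R$ comes from a quantum group, is a deformation of the identity, or depends on $\lambda$ in any particular way. For $\dim V\geq3$, Theorems 1.1 and 1.2 below contain the two theorems of [EV].

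Chapter 1 lists the solutions and states the theorems. Chapter 2 writes (1) in coordinates. Chapter 3 checks that the listed matrices are solutions, and Chapter 4 shows that there are no others.

**Remark.** We claim no novelty for the basic matrices of Section 1.3. Types B, C, D correspond to the face models of [JMO], and the twisted types should be compared with [K] and with the quantized Belavin–Drinfeld triples of [ESS]. The partial fraction method of Section 3.1 is borrowed from Nazarov's work on Brauer algebras [N]. The constant three-dimensional members of our exceptional families are covered by [HMR]. The proofs rely only on the $gl_N$ computations of [EV].

## 1. Classification of dynamical R-matrices of classical type

### 1.1. R-matrices of classical type

Let $\omega_1,\dots,\omega_N$ be a basis of $\mathfrak h^*$, orthonormal for a form $(\,,)$, and let $0\le n\le N$. Let $\Omega$ consist of $\omega_1,\dots,\omega_N$, $-\omega_1,\dots,-\omega_n$, and possibly $0$. Put $V=\bigoplus_{a\in\Omega}\mathbb Cv_a$, with $v_a$ of weight $a$, and $S=\Omega\cap(-\Omega)$. Put $\sigma=PR$, where $P$ is the flip.

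Let $p,q$ be nonzero numbers with $p\ne-q$. A dynamical R-matrix is *of classical type* if:

**(1.1.1)** On each nonzero weight space of $V\otimes V$, the operator $\sigma$ equals $p$ if the space has dimension one, and has eigenvalues $p,-q$ if it has dimension two.

**(1.1.2)** For $a\in S\setminus 0$, the coefficient of $v_a\otimes v_{-a}$ in $R(v_a\otimes v_{-a})$ is not identically zero.

For $S=\emptyset$ this is the Hecke type condition of [EV]. Condition (1.1.2) holds whenever the partial transpose of $R$ is invertible.

Rescaling $R$ and $\lambda$, we take $p=\gamma=1$ and put $t=1-q$. Let $K$ be the field of meromorphic functions on $\mathfrak h^*$, and write $f^a(\lambda)=f(\lambda-a)$. A *quasiconstant* is a function with $f^a=f$ for all $a\in\Omega$. Writing $(a,b)$ for $v_a\otimes v_b$, we have
$$\sigma(a,b)=\beta_{ab}\,(a,b)+\alpha_{ab}\,(b,a)\quad(a\ne\pm b),\qquad \sigma(z,-z)=\sum_{w\in S}M_{wz}\,(w,-w).$$
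Equation (1) is the braid relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Here $\sigma_1=\sigma\otimes1$, and $\sigma_2$ acts on $v_a\otimes V^{\otimes2}$ by $1\otimes\sigma^a$. The transpose of a solution of classical type is again one.

### 1.2. Gauge transformations

Let $\Gamma$ be the abelian group generated by $\Omega$, with a relation $a+b=a'+b'$ for every nonzero entry of $\sigma$ from $(a,b)$ to $(a',b')$. It acts on $K$ by shifts. A 2-cocycle $\phi$ of $\Gamma$ with values in $K^*$ defines the diagonal operator $(a,b)\mapsto\phi(a,b)\,(a,b)$. Conjugation by this operator preserves the braid relation, and we call it a *gauge transformation*. For $S=\emptyset$ these are the closed multiplicative 2-forms of [EV].

Two R-matrices are *equivalent* if they are related by gauge transformations and rescalings of $R$ and $\lambda$.

### 1.3. The basic R-matrices

Let $q\ne1$ and $\Omega=S$, and choose $s$ with $s^2=q$. For $a\ne0$ put $X_a=\mu_aq^{(\lambda,a)}$, where the $\mu_a$ are quasiconstants with $\mu_a\mu_{-a}=1$. Put $X_0=s$ and $Y_a=q/X_a=X^a_{-a}$. Choose a function $g$ from the table.

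| $0\notin\Omega$ | $g(\zeta)$ | $0\in\Omega$ | $g(\zeta)$ |
|---|---|---|---|
| $\mathsf C$ | $\dfrac{q^2-\zeta^2}{q(\zeta^2-1)}$ | $\mathsf B$ | $\dfrac{\zeta-q}{s(\zeta-1)}$ |
| $\mathsf D$ | $1$ | $\mathsf T'$ | $-\zeta/s$ |
| $\mathsf T$ | $\dfrac{\zeta(q-\zeta)}{q(\zeta-1)}$ | $\mathsf T''$ | $\dfrac{\zeta(\zeta^2-q^2)}{qs(\zeta^2-1)}$ |

In every case $g(\zeta)g(q/\zeta)=1$. Types $\mathsf T,\mathsf T',\mathsf T''$ are called *twisted*. Put
$$c(\zeta)=\frac{tq}{\zeta-q},\qquad c_{wz}=c(X_wX_z),\qquad \varpi_i(\zeta)=\frac{(\zeta-qX_{\omega_i})(\zeta-q/X_{\omega_i})}{\zeta},$$
$$f_w=(1+g(X_w))\prod_{\omega_i\ne\pm w}\varpi_i(X_w)\quad(w\ne0),\qquad f_0=\prod_i\varpi_i(s),\qquad h_z=1/f^z_{-z}.$$
The *basic R-matrix* is given by
$$\beta_{ab}=\frac{t}{1-X_a/X_b},\qquad\alpha_{ab}=q+\beta_{ab},\qquad M_{wz}=c_{wz}(f_wh_z-\delta_{wz}),\tag{1.3.1}$$
except that
$$M_{00}=\lim_{\zeta\to s}c(\zeta^2)(H(\zeta)-1),\qquad H(\zeta)=\frac{s(\zeta^2-1)g(\zeta)}{t\zeta}\prod_i\frac{\varpi_i(\zeta)}{\varpi_i(q/\zeta)}.\tag{1.3.2}$$

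In types $\mathsf C,\mathsf D$ the entries depend only on the products $X_aX_b$. There we require only the products $\mu_a\mu_b$ to be meromorphic quasiconstants.

For $n=1$, type $\mathsf T$ is a $gl_2$ solution with $M_{aa}=t/(1-X_a)$. For $n=0$, types $\mathsf T',\mathsf T''$ give $M_{00}=-q$ and $M_{00}=1$.

### 1.4. Degenerations

Let $a\mapsto m_a$ be an odd integer function on $S$ whose positive values form an initial interval of $\{1,2,\dots\}$. Replace $X_a$ by $L^{m_a}X_a$. Let $\bar f_w$ be the leading coefficient of $f_w$ as $L\to\infty$, and put $\bar h_z=1/\bar f^z_{-z}$.

In types $\mathsf B,\mathsf C,\mathsf D$ put $l=0$. In the twisted types choose $l:\mathbb Z\to\mathbb Z$ with increments $0$ or $1$ and with $l(j)-l(-j)=j$. A *degeneration* is given by the limits of $\beta_{ab},\alpha_{ab},M_{00}$ and by
$$M_{wz}=\lim_{L\to\infty}c_{wz}\big(L^{l(m_w)-l(-m_z)}\bar f_w\bar h_z-\delta_{wz}\big).\tag{1.4.1}$$

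These limits exist, since $c_{wz}$ has order $L^{-\max(0,m_w+m_z)}$. The function $f_wh_w$ has order $1$ in types $\mathsf B,\mathsf C,\mathsf D$ and order $L^{m_w}$ in the twisted types. Hence a degeneration is a limit of basic R-matrices with rescaled basis vectors. The case $m=0$ is allowed.

A twisted degeneration has one *segment*, namely $S$, if $m$ takes the value $0$. Otherwise it has two segments, a lower one $\{m<0\}$ and an upper one $\{m>0\}$. In the latter case the diagonal blocks of $M$ on the two segments are $t\cdot\mathrm{Id}$ and $0$, respectively.

### 1.5. Ordered sums and two exceptional families

A *$gl$ summand* is a subset of $\Omega\setminus S$ with $X_a=\mu_aq^{(\lambda,a)}$ and with $\alpha,\beta$ as in (1.3.1). It forms one segment.

Partition $\Omega$ into summands, each carrying an R-matrix. Order all their segments totally, so that each lower segment precedes the upper segment of the same summand. For $a,b$ in different summands, with $a$ in the earlier segment, put
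$$\beta_{ab}=t,\qquad\beta_{ba}=0,\qquad\alpha_{ab}=1,\qquad\alpha_{ba}=q.$$
Take $M$ block diagonal. We call the result an *ordered sum*.

**Type $\mathsf B^*$.** Let $q^2-q+1=0$. Take a degeneration of type $\mathsf B$ with $m_a\ne0$ for all $a\ne0$, and make three changes:

1. Replace the factor $1+g(X_w)$ of $f_w$ by $t$ if $m_w<0$, and by $1$ if $m_w>0$.
2. Put $\bar h_0=-1/\bar f_0$ and $M_{00}=t$.
3. Change the signs of $\alpha_{0a}$ and $\alpha_{a0}$ for $m_a>0$.

**Type $\mathsf T^*$.** Let $q^2+q+1=0$. Take an ordered sum of $\{0\}$, with $M_{00}=1$, and of one or two degenerations of type $\mathsf T$ with $n=1$. Each pair $\pm a$ must lie on one side of $0$, and two pairs must lie on different sides. For each pair write $\beta_{x,-x}=M_{xx}$ for $x=\pm a$. Put $u_a=1$ and define $u_{-a}$ by
$$(\beta_{x,-x}-1)\,u^x_{-x}=q^2u_x\qquad(x=\pm a).\tag{1.5.1}$$
The two equations are compatible because $(\beta_{a,-a}-1)(\beta^a_{-a,a}-1)=q=q^4$. Now set
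$$M_{x0}=u_x,\qquad M_{x,-x}=(\beta_{-x,x}-1)u_x/u_{-x}.$$
The resulting matrix and its transpose are said to have type $\mathsf T^*$. Each forms one segment.

### 1.6. Classification for $q\ne p$

**Theorem 1.1.** *Let $\dim V\ge3$ and $q\ne p$.*

*1. The following are dynamical R-matrices of classical type with $p=\gamma=1$:*

- *(a) degenerations of types $\mathsf B,\mathsf C,\mathsf D$, and matrices of type $\mathsf B^*$;*
- *(b) ordered sums of $gl$ summands, twisted degenerations, and at most one matrix of type $\mathsf T^*$.*

*2. Every dynamical R-matrix of classical type is equivalent to one of these.*

In case (b) we have $(\sigma-1)(\sigma+q)=0$. In case (a) we have $\Omega=S$, the operator $(\sigma-1)(\sigma+q)$ has rank one, and $(\sigma-1)(\sigma+q)(\sigma-\rho)=0$. Here $\rho=sq^n,\ -q^{n+1},\ q^n,\ tq^n$ in types $\mathsf B,\mathsf C,\mathsf D,\mathsf B^*$ respectively. If $n\geq1$ and no $\beta_{ab}$ vanishes, the solution is equivalent to one of the six basic R-matrices.

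Theorem 1.1 is proved in Chapter 3 and Sections 4.1–4.4.

### 1.7. Classification for $q=p$

Put $X_a=q^{x_a}$ and $s=q^{1/2}$, where $x_a=(\lambda,a)+\mu_a$ with quasiconstants $\mu_a$, $\mu_{-a}=-\mu_a$, and $x_0=1/2$. In type $\mathsf B$ we also allow $X_a=-q^{x_a}$, $s=-q^{1/2}$. Replace each $f_w$ by its leading coefficient in $t$, and let $q\to1$. Then $\beta_{ab}\to1/(x_a-x_b)$ and $c_{wz}\to1/(1-x_w-x_z)$.

A *rational block* is such a limit of one of the following:

- a $gl$ summand;
- a basic R-matrix of type $\mathsf B$ ($n\ge0$), $\mathsf C$ ($n\ge1$) or $\mathsf D$ ($n\ge2$);
- a degeneration of type $\mathsf D$ in which $m$ takes only the values $\pm1$.

For a level set $I$ of $m$ in a block, let $f_I,h_I$ be the vectors $(f_w),(h_w)$ restricted to $I$ and extended by zero.

Partition $\Omega$ into rational blocks, and put $\beta_{ab}=0$, $\alpha_{ab}=1$ between different blocks. Let $M^\circ$ be the block diagonal matrix. Declare each block in $S$ a source or a target, and put
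$$M=M^\circ+\sum_{I,J}\kappa_{IJ}\,f_Ih_J^T.\tag{1.7.1}$$
Here $I$ runs over the level sets of the targets, $J$ runs over those of the sources, and the $\kappa_{IJ}$ are quasiconstants.

**Theorem 1.2.** *1. Formula (1.7.1) defines a dynamical R-matrix of classical type with $p=q=\gamma=1$. It satisfies $R^{21}R=1$ if and only if $M-M^\circ$ anticommutes with $M^\circ$.*

*2. Every dynamical R-matrix of classical type with $q=p$ and $R^{21}R=p^2$ is equivalent to one of these.*

Theorem 1.2 is proved in Sections 3.4 and 4.5.

## 2. The dynamical Yang–Baxter equation in coordinates

### 2.1. Weights outside $\Omega$

A weight space of $V^{\otimes3}$ whose weight is not in $\Omega$ is spanned by the permutations of one triple. On these spaces the equations are those of [EV, Section 1.8]. We recall their consequences.

For $a\ne\pm b$, and for $e\ne\pm a,\pm b$, we have
$$\beta_{ab}+\beta_{ba}=t,\qquad\alpha_{ab}\alpha_{ba}=(1-\beta_{ab})(q+\beta_{ab})\ne0,$$
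$$\beta^a_{ab}=\frac{q\beta_{ab}}{1-\beta_{ab}},\qquad\beta^{-a}_{ab}=\frac{\beta_{ab}}{q+\beta_{ab}}\quad(a\ne0),\qquad\beta^e_{ab}=\beta_{ab},\tag{2.1.1}$$
$$\beta_{eb}\beta_{ae}+\beta_{ab}\beta_{be}=\beta_{ae}\beta_{ab},\qquad\alpha^e_{ab}\alpha_{ae}\alpha^a_{be}=\alpha_{be}\alpha^b_{ae}\alpha_{ab}.\tag{2.1.2}$$

For $t\ne0$ put $y_{ab}=-\beta_{ba}/\beta_{ab}$. Then $\beta_{ab}=t/(1-y_{ab})$, the function $y_{ab}$ transforms under shifts as $q^{(\lambda,a-b)}$, and $y_{ab}y_{be}=y_{ae}$ when the factors are finite and nonzero. For $t=0$ the functions $1/\beta_{ab}$ are additive in the same sense.

The matrices of Chapter 1 satisfy (1) in these weights, by the same identities as in [EV, Theorems 1.2, 1.3].

### 2.2. Weights in $\Omega$

The weight space of $x\in\Omega$ is spanned by
$$A_z=(z,-z,x),\qquad B_z=(x,z,-z),\qquad C_y=(y,x,-y),$$
where $z\in S$ and $y\in S\setminus\{\pm x\}$. If $x\in S$, then $A_x=B_{-x}$. We call $x$ the *middle weight*. Put
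$$b_y=\beta_{yx},\qquad d_w=\beta^w_{-w,x},\qquad k_y=\alpha_{yx}/\alpha^y_{x,-y}.$$
By convention $\beta_{aa}=1$, and entries of $M$ with an index outside $S$ are zero.

The operator $\sigma_1$ acts by $M$ on the $A_z$, and $\sigma_2$ acts by $M^x$ on the $B_z$. For $x\in S\setminus0$ they fix $B_x$ and $A_{-x}$ respectively. Moreover,
$$\sigma_1C_y=b_yC_y+\alpha_{yx}B_y,\qquad\sigma_1B_y=(t-b_y)B_y+\alpha_{xy}C_y,$$
$$\sigma_2C_y=(t-d_y)C_y+\alpha^y_{x,-y}A_y,\qquad\sigma_2A_y=d_yA_y+\alpha^y_{-y,x}C_y.$$

Put $\Theta=\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2$. The components of $\Theta C_y=0$ along $C_w$, along $A_w$ ($w\ne x$), along $B_w$ ($w\ne-x$) and along $A_x$ are
$$\alpha_{xw}\alpha_{yx}M^x_{wy}-\alpha^w_{-w,x}\alpha^y_{x,-y}M_{wy}=\delta_{wy}b_y(t-d_y)(t-d_y-b_y),\tag{2.2.1}$$
$$(d_w-b_y)M_{wy}+\delta_{wy}b_y(t-d_y)=k_yM^x_{-x,y}M_{wx},\tag{2.2.2}$$
$$(\beta_{xw}-t+d_y)M^x_{wy}+\delta_{wy}b_y(t-d_y)=k_y^{-1}M_{xy}M^x_{w,-x},\tag{2.2.3}$$
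$$(b_y-M^x_{-x,-x})M_{xy}=k_yM^x_{-x,y}(t-d_y-M_{xx}).\tag{2.2.4}$$
For $x\in S\setminus0$, taking $w=-x$ in (2.2.2) gives
$$k_yM^x_{-x,y}=(1-b_y)M_{-x,y}/M_{-x,x}.\tag{2.2.5}$$

We shall repeatedly use the identity
$$(t+c(U)+c(U'))\,c(UU'/q)=c(U)c(U').\tag{2.2.6}$$
For the $\beta$'s of (1.3.1) we have $d_w=t+c_{wx}$ and $b_y=-c(X_yY_x)$. Hence (2.2.6) gives
$$(d_w-b_y)c_{wy}=b_y(t-d_w).\tag{2.2.7}$$

### 2.3. Arrows and the order on weights

For $y\ne\pm x$ introduce the following notation:

- $y\to x$ (an *arrow*) if $M_{-x,y}\ne0$;
- $y\sim x$ if $\beta_{yx}\beta_{xy}\ne0$;
- $y\prec x$ if $\beta_{yx}\ne0=\beta_{xy}$.

**Lemma 2.1.** *Let $y\in S$ and $x\ne\pm y$. Then $x\sim y$ if and only if $x\in S$ and $y\to x\to y$. If $x\sim y$, or if $y\to x$ with $x,y\ne0$, then*
$$\beta^{-x}_{yx}=\beta^y_{-x,-y}.\tag{2.3.1}$$
*In particular, negation preserves $\sim$ and reverses the order of the ends of such an arrow.*

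*Proof.* Take $w=-y$ in (2.2.2). For $y\ne0$ we have $d_{-y}-b_y=\beta_{xy}\beta_{yx}/(q+\beta_{yx})$, and for $y=0$ the left side is $\beta_{x0}\beta_{0x}$. This gives the first statement.

Let $y\to x$ with $x\ne0$. Shift (2.2.5) by $-x$, and divide by (2.2.3) with middle weight $-x$ and $w=-x$. With $U=\beta^{-x}_{yx}$ and $U'=\beta^y_{-x,-y}$ we get
$$\frac{1-U}{1-U'}=\frac{\alpha^{-x}_{yx}\,\alpha_{y,-x}}{\alpha^{y-x}_{x,-y}\,\alpha^y_{-x,-y}}.\tag{2.3.2}$$
If also $y\ne0$, apply (2.3.2) to the arrow $-x\to-y$ of the transposed matrix, and divide. The result is
$$\frac{(1-U)^2}{(1-U')^2}=\frac{(1-U)(q+U)}{(1-U')(q+U')},$$
so $U=U'$.

Finally, (2.2.2) with $w=y=0$ and (2.2.5) give
$$\beta_{0x}\beta_{x0}/(1-\beta_{0x})=M_{-x,0}M_{0x}/M_{-x,x}.$$
By transposition, the left side does not change when $x$ is replaced by $-x$. So $\beta_{0,-x}$ equals $\beta_{0x}$ or $(t-\beta_{0x})/(1-\beta_{0x})$. If $x\sim0$, the first possibility contradicts (2.1.1), and the second is (2.3.1). $\square$

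Call $\{a,-a\}$ an *isolated pair* if $a\in S\setminus0$, $a$ is equivalent to no weight, and no weight lies between $a$ and $-a$. Provisionally declare $a\sim-a$ for such a pair. For other pairs put $a\preceq-a$ if $a\preceq x\preceq-a$ for some $x$.

**Lemma 2.2.** *The relation $\sim$ is an equivalence relation. If $t\ne0$, its classes are totally ordered by $\prec$.*

*Proof.* By (2.1.2), $\preceq$ is transitive on triples without opposite weights. This and Lemma 2.1 settle the case $t=0$.

For $t\ne0$ it remains to exclude a chain $y\preceq x\preceq-y\preceq z\preceq y$ with a strict step. Transitivity excludes it unless $z=-x\ne0$. Relabelling, assume $y\prec x$. Then $-y\prec-x$, and Lemma 2.1 excludes the arrows $y\to x$ and $-x\to-y$. So (2.2.2) with $w=y$ has zero right side for both middle weights $\pm x$. The middle weight $x$ gives $M_{yy}=t$, and $-x$ gives $M_{yy}=0$. This is a contradiction. $\square$

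Equation (2.2.2) and its transpose give the following rules for $y,b\in S$ and $x\ne\pm y,\pm b$.

- **(R1)** If $y\to b$, and $x$ lies strictly between $y$ and $b$ or is equivalent to exactly one of them, then $y\to x\to b$.
- **(R2)** If $y\to b$ and $x$ lies strictly between $-y$ and $-b$, then $y\to-x\to b$.
- **(R3)** If $y\to x\to b$, then $\beta_{yx},\beta_{bx}$ are neither both $0$ nor both $t$. If also $y\ne\pm b$, then $y\to b$.

Let $I\subset S$ be a class other than an isolated pair. By Section 2.1 and (2.3.1), the $\beta$'s on $I$ and on $-I$ have the form (1.3.1), or its rational version if $t=0$. If $0\in I$, take $X_a=sy_{a0}$. If $I=-I$ and $0\notin I$, the $X_a$ are determined up to a common sign by $X_aX_b=y_{a,-b}$, and at this stage only their products are known to lie in $K$.

**Lemma 2.3.** *For such a class $I$ there are nonzero $f_w,h_z$ with*
$$M_{wz}=c_{wz}(f_wh_z-\delta_{wz})\qquad(w\in-I,\ z\in I,\ (w,z)\ne(0,0)),$$
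*and with $f_0h_0=1$ if $0\in I$. If $0\in I$ and $|I|>1$, then $k_y=1$, for the middle weight $0$, whenever $y$ is joined to $0$ by an arrow.*

*Proof.* Take the middle weight $0$. By (2.2.1) and Lemma 2.1, $k_y=k_w$ whenever $M_{wy}\ne0$ and $w,y\ne0$. In particular $k_y=k_{-y}$. For $y\sim0$, equations (2.2.4) and (2.3.1) give $(\beta_{y0}-M_{00})(1-k_y)=0$. Since $\beta_{y0}\ne\beta_{-y,0}$, we get $k_y=1$. By (R1), any other $y$ joined to $0$ is joined to a nonzero element of $I$, so again $k_y=1$.

Put $F_{wz}=M_{wz}/c_{wz}+\delta_{wz}$ and $F_{00}=1$. The off-diagonal entries of $F$ are nonzero by Lemma 2.1 and (1.1.2). By (2.2.7), equation (2.2.2) says that the columns $y\ne\pm x$ and $x$ of $F$ are proportional outside row $x$. This proves the claim for $I\ne-I$.

If $0\in I$, the middle weight $0$ gives $F_{wy}=F_{w0}F_{0y}$. If $I=-I$ and $0\notin I$, the minor in rows $w,w'$ and columns $y,y'$ vanishes whenever some $x\in I$ lies outside $\{w,w',-y,-y'\}$. In the remaining case, compare both columns with the column $-w$. $\square$

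In particular, for $I\ne-I$ the block $M_{-I,I}$ is a rescaled Cauchy matrix, so it is invertible.

### 2.4. A criterion for gauge equivalence

**Lemma 2.4.** *Suppose $\sigma,\sigma'$ are of classical type with the same $q$, and have:*

- *the same diagonal entries and the same vanishing entries;*
- *the same products $M_{a,-a}M_{-a,a}$;*
- *the same $k_y$, for the middle weight $0$, whenever $y$ is joined to $0$ by an arrow.*

*Fix a spanning forest of the graph whose vertices are the sets $\{\pm a\}\subset S$ and whose edges are the arrows. After a gauge transformation, $\sigma$ and $\sigma'$ differ only by quasiconstant factors at arrows outside the forest. In particular, if $M$ and $M'$ are conjugate by a diagonal matrix, then $\sigma$ and $\sigma'$ are gauge equivalent.*

*Proof.* Let $r$ denote the ratio of corresponding nonzero entries of $\sigma'$ and $\sigma$. Let $E$ be the group generated by $K^*$ and symbols $T_a$, with relations $T_af=f^aT_a$ and $T_bT_a=rT_aT_b$. Here $r$ belongs to the entry from $(a,b)$ to $(b,a)$. These ratios satisfy the second equation of (2.1.2) for all triples; for triples containing opposite weights use (2.2.1) with $w=-y$. Hence $E$ is an extension of $\mathbb Z^\Omega$ by $K^*$.

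To a nonzero entry $M_{wy}$ with $w\ne\pm y$ attach the element $T_wT_{-w}(rT_yT_{-y})^{-1}$. It commutes with $K^*$. It also commutes with every $T_x$, because the required equality of products of ratios follows from:

- (2.2.1), if $x\ne\pm w,\pm y$;
- (2.2.5) or (2.2.3), if $x=-w\ne0$ or $x=w\neq0$ respectively;
- the transposes of these two equations, if $x=\pm y\ne0$;
- the hypothesis on $k$, if $x=0\in\{w,y\}$.

The elements attached to the forest have independent images in $\mathbb Z^\Omega$. The quotient of $E$ by them is therefore an extension of $\Gamma$ by $K^*$. The remaining elements become central elements of $K^*$, that is, quasiconstants. A section extending $a\mapsto T_a$ gives the required cocycle.

For the last statement, note that two diagonally conjugate matrices that agree on the forest and on all entries $M_{-a,a}$ are equal. $\square$

## 3. Existence

Put $Z=\sigma^2-t\sigma-q$. It is supported in weight zero, and we identify it with $M^2-tM-q$.

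### 3.1. A Cauchy matrix

For the moment let $X_z$, $z\in S$, be independent variables, with $Y_z=q/X_z$. Fix $\varepsilon\in\{0,1\}$ and a parameter $\kappa$. Put $\pi(\zeta)=\zeta^\varepsilon(\pi_0(\zeta)+\kappa(q-\zeta^2))$, where $\pi_0$ and $\Delta$ are as follows.

| size of $S$ | $\varepsilon$ | $\pi_0$ | $\Delta$ |
|---|---|---|---|
| even | 0 | $-tq$ | $\kappa^2-t\kappa$ |
| even | 1 | $-t\zeta$ | $q\kappa^2$ |
| odd | 0 | $ts\zeta$ | $\kappa^2$ |
| odd | 1 | $ts$ | $q\kappa^2+ts\kappa$ |

For $XY=q$ one has $\pi(X)\pi(Y)=t^2q^2-q\Delta(X-Y)^2$. Define
$$\Psi(\zeta)=\frac{\pi(\zeta)}{q-\zeta^2}\prod_z\frac{\zeta X_z-q}{s(\zeta-X_z)}.$$
The function $(q-\zeta^2)\Psi$ equals $-tq$ at $\zeta=\pm s$. Hence there are unique $H_z$ and $\rho$ with
$$\Phi(\zeta):=\sum_z\frac{t\zeta H_z}{X_z-\zeta}-\frac{t\zeta^2}{q-\zeta^2}=\Psi(\zeta)+\rho\zeta^\varepsilon.$$

**Lemma 3.1.** *Let $M_{wz}=c_{wz}(H_z-\delta_{wz})$, $Y=\mathrm{diag}(Y_z)$ and $\mathbf 1=(1,\dots,1)^T$. Then*
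$$M\mathbf 1=\rho Y^\varepsilon\mathbf 1,\qquad M^2-tM-q=(\Delta-q)\mathrm{Id}-(1-\varepsilon)t\rho\,\mathbf 1H^T.$$

*Proof.* We have $(M\mathbf 1)_w=\Phi(Y_w)$ and $\Psi(Y_w)=0$. This gives the first formula.

The matrix $\tilde M=M-t+t\mathbf 1H^T$ has entries $\tilde M_{zy}=tX_z(H_y-\delta_{zy})/(X_z-Y_y)$. Multiplying, we get
$$(M\tilde M)_{wy}=tH_yY_w\,\Phi[Y_w,Y_y]+\delta_{wy}\frac{t^2q}{(X_w-Y_w)^2}.$$
Here the divided difference $\Phi[Y_w,Y_y]$ equals $\varepsilon\rho+\delta_{wy}\Psi'(Y_w)$. Evaluating $\Psi(\zeta)\Psi(q/\zeta)$ at $\zeta=Y_w$ gives
$$tH_wY_w\Psi'(Y_w)=-\frac{\pi(X_w)\pi(Y_w)}{q(X_w-Y_w)^2}.$$
Thus $M\tilde M=\Delta+\varepsilon t\rho\,Y\mathbf 1H^T$, which is the second formula. $\square$

Now specialize $X_{-a}=1/X_a$ and let $X_0\to s$. Computing residues, with $g=\pi/(q(\zeta^2-1))$, we find
$$H_z=g(X_z)\prod_{\omega_i\ne\pm z}\frac{\varpi_i(X_z)}{\varpi_i(Y_z)}\quad(z\ne0),\qquad H_0=1,\tag{3.1.1}$$
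and $M_{00}$ is given by (1.3.2). Also $\rho=-q^{n-1}\pi(0)$ for $\varepsilon=0$, and $\rho=-\kappa q^{-n}$ for $\varepsilon=1$. In both cases $\rho$ is a nonconstant affine function of $\kappa$.

Solving $\Delta=q$ gives exactly the table of Section 1.3, up to the substitution $(X,s)\mapsto(-X,-s)$. The twisted types are those with $\varepsilon=1$. For the basic matrices $f_zh_z=H_z$, so
$$Z=-(1-\varepsilon)t\rho\,fh^T,\qquad Mf=\rho Y^\varepsilon f.\tag{3.1.2}$$

### 3.2. The basic R-matrices

If $\dim V\le2$, the matrix is a scalar or a $gl_2$ solution. In general, the definition of $f$ and $h$ gives, for $y\ne\pm x$,
$$\alpha_{xy}f^x_y=\alpha^y_{-y,x}f_y,\qquad\alpha_{yx}h^x_y=\alpha^y_{x,-y}h_y,\qquad h_xf^x_{-x}=1.\tag{3.2.1}$$
In particular $k_y=h_y/h^x_y$. We first check $\Theta C_y=0$.

- Equation (2.2.1) follows from (3.2.1) and, for $w=y$, from (2.2.7). For $w=y=0$, perform the same computation with $X_0$ replaced by the variable $\zeta$ of (1.3.2), and let $\zeta\to s$.
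- The right side of (2.2.2) is $b_y(t-d_w)f_wh_y$, so this equation is (2.2.7).
- Equation (2.2.3) is (2.2.6) with $U=X^x_wY_x$, $U'=X_xX_y$.
- For $x\ne0$, equation (2.2.4) is (2.2.6) with $U=X_x^2$, $U'=X_yY_x$, since $c(X_x^2)+c(Y_x^2)=-t$. For $x=0$ it holds because $k_y=1$ and $b_y=t-d_y$.

Next put $\varphi=\sum f_zA_z$ and $\psi=\sum f^x_zB_z$, and define covectors $\varphi^*,\psi^*$ from $h$ in the same way. Then $\psi^*\varphi=\varphi^*\psi=1$. Comparing components with the help of (3.2.1) gives
$$\sigma_1\psi=(\sigma_2-t+t\psi\psi^*)\varphi.\tag{3.2.2}$$
If $\varepsilon=0$, the operator in parentheses is $q\sigma_2^{-1}$ by (3.1.2). So $\sigma_2\sigma_1\psi=q\varphi$, and similarly $\sigma_1\sigma_2\varphi=q\psi$. The transposed relations hold for $\varphi^*,\psi^*$. Therefore, for both values of $\varepsilon$,
$$Z_1\sigma_2\sigma_1=\sigma_2\sigma_1Z_2,\qquad Z_2\sigma_1\sigma_2=\sigma_1\sigma_2Z_1.\tag{3.2.3}$$

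We have the identity $(\sigma_1-t)\Theta+\Theta\sigma_2=Z_1\sigma_2\sigma_1-\sigma_2\sigma_1Z_2$, and likewise with the indices exchanged. So (3.2.3) implies that **$\ker\Theta$ is invariant under $\sigma_1$ and $\sigma_2$**. The kernel contains the $C_y$, hence also $A_y$ and $B_y$ for $y\ne\pm x$.

If $x=0$, the kernel also contains $A_0$, since $M_{0y}\ne0$. Let $x\ne0$. Applying $\sigma_1$ to $A_y$ and $\sigma_2$ to $B_y$ shows that $A_x$ and $B_x$ are multiples of $A_{-x}$ modulo the kernel. So all columns of $\Theta$ are multiples of column $A_{-x}$. By transposition, all rows are multiples of row $B_x$. The entry in this row and column is $M_{x,-x}M^x_{x,-x}-M_{x,-x}M^x_{x,-x}=0$. Hence $\Theta=0$.

Degenerations and rational blocks are limits of solutions, so they are solutions.

### 3.3. Ordered sums and the exceptional families

*Ordered sums.* Here $Z=0$, so (3.2.3) holds. It suffices to check $\Theta C_y=0$ when $x$ and $y$ lie in different summands. Then the right sides of (2.2.2)–(2.2.4) vanish, and $M^x_{wy}=M_{wy}$.

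If $M_{wy}\ne0$ and $w\ne y$, then $w$ and $-y$ lie in one segment, and so do $-w$ and $y$. This gives the equations for $w\ne y$. For $w=y$ they only require that $M_{yy}=t$ if $y\prec x\prec-y$, and $M_{yy}=0$ if $-y\prec x\prec y$. This holds by Section 1.4.

*Type $\mathsf T^*$.* On each pair, $u$ is an eigenvector of $M$ with eigenvalue $-q$, so $Z=0$. In $\Theta C_y=0$, the only equations that differ from those of an ordered sum are those containing $u$.

- Equation (2.2.1) for $M_{w0}$ holds by the choice of the $\alpha$'s.
- For $x\ne0$ and $y=0$, equations (2.2.5), (2.2.3) with $w=x$, and (2.2.4) each reduce to (1.5.1).
- The other equations containing $u$ have both sides zero.

For $x\ne0$, the remaining vectors $A_x,A_{-x},B_x$ carry a $gl_2$ solution. For $x=0$ the remaining vector is $A_0$, and $\Theta A_0$ is a sum over the pairs of
$$\varphi+\sigma_1\psi+\sigma_1\sigma_2\varphi-\psi-\sigma_2\varphi-\sigma_2\sigma_1\psi.$$
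Here $\varphi,\psi,\chi$ denote $\sum u_yA_y$, $\sum u_yB_y$, $\sum u_yC_y$, summed over the pair. For a pair above $0$ we have
$$\sigma_1\psi=t\psi+\chi,\quad\sigma_2\varphi=q\chi,\quad\sigma_1\chi=q\psi,\quad\sigma_2\chi=t\chi+\varphi,\quad\sigma_2\psi=-q\psi,$$
and the expression vanishes. For a pair below $0$, exchange $\sigma_1\leftrightarrow\sigma_2$ and $\varphi\leftrightarrow\psi$.

*Type $\mathsf B^*$.* Take a degeneration of type $\mathsf C$ with one additional pair $\pm e$, where $m_e=0$, and set $X_e^2=q^2$ in its matrix $M$. Then $H_e=0$, $H_{-e}=-1$ and $M_{-e,-e}=t$. Column $e$ vanishes off the diagonal. Deleting the index $e$ and renaming $-e$ as $0$ gives the matrix $M$ of type $\mathsf B^*$, up to diagonal conjugation. So (3.1.2) holds with $\varepsilon=0$ and $\rho=tq^n$.

For $x\ne0$ the checks of Section 3.2 remain valid; at $w=y=0$ both sides of (2.2.1)–(2.2.3) vanish. For $x=0$ the three right sides in (3.2.1) change sign. The signs cancel in (2.2.1)–(2.2.3), and both sides of (2.2.4) vanish. The right side of (3.2.2) changes sign, and (3.2.3) follows as before.

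Thus $\ker\Theta$ is invariant and contains $A_y,B_y,C_y$ for $y\ne\pm x$. For $x=0$ it contains $A_0$ as before. For $x\ne0$, exactly one of $M_{x0},M_{-x,0}$ is nonzero. So the kernel contains one of $A_{\pm x}$, and then all of $A_x,A_{-x},B_x$ by (1.1.2). This completes the proof of Theorem 1.1(1).

### 3.4. The case $q=1$

The matrix with $M=M^\circ$ is an involutive solution, by the argument for ordered sums. For each level set $I$, the vectors $\varphi,\psi$ built from $f_I$ satisfy $\sigma_1\psi=\sigma_2\varphi$. For $x$ outside the block this is immediate. For $x$ inside it is the limit of (3.2.2); if the block has two level sets, that identity splits according to the level set of the first factor. The transposed relation holds for $h_J$.

The contribution of $\kappa_{IJ}$ to $\sigma_1\sigma_2\sigma_1$ that is linear in $\kappa$ is therefore
$$\kappa_{IJ}(\varphi\psi^*+\sigma_2\varphi\varphi^*\sigma_2+\psi\varphi^*).$$
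Its contribution to $\sigma_2\sigma_1\sigma_2$ is the same. Every higher term contains a factor $\varphi^*\psi$, $\psi^*\varphi$, $\varphi^*\sigma_1\psi$ or $\psi^*\sigma_2\varphi$. These vanish because sources and targets are disjoint. Since $(M-M^\circ)^2=0$, Theorem 1.2(1) follows.

## 4. Completeness of the lists

### 4.1. The case $t\ne0$, $Z\ne0$

**Step 1: the image of $Z$.** Let $W$ be this image. The braid relation implies (3.2.3). So for $f\in W$ and $x\in\Omega$ there are $f',f''\in W^x$ with
$$\sigma_1\sum f'_zB_z=\sigma_2^{-1}\sum f_zA_z,\qquad\sigma_1^{-1}\sum f''_zB_z=\sigma_2\sum f_zA_z.$$
Put $\tilde M=qM^{-1}$. The components along $C_y$, along $A_y$ ($y\ne x$) and along $B_w$ ($w\ne\pm x$) give
$$q\alpha_{xy}f'_y=\alpha^y_{-y,x}f_y,\qquad f''_y=q^2f'_y,\tag{4.1.1}$$
$$qM_{yx}f'_{-x}=(d_y-t)f_y,\qquad\tilde M_{yx}f''_{-x}=qd_yf_y,\tag{4.1.2}$$
$$q\beta_{xw}f'_w=\tilde M^x_{w,-x}f_x,\qquad-\beta_{wx}f''_w=qM^x_{w,-x}f_x.\tag{4.1.3}$$

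If $x\notin S$, the left sides of (4.1.2) are absent, and we get $f=0$. Hence $\Omega=S$. If $f_x=0$, then (4.1.1) and (4.1.3) give $f_w=0$ for all $w\ne\pm x$. Repeating this with $w$ in place of $x$ gives $f=0$. So $W$ is a line, spanned by a vector $f$ with no zero coordinates, and $Mf=\rho f$ for some $\rho\in K^*$.

Put $h_x=1/(qf'_{-x})$ and $H_x=f_xh_x$. For $y\ne x$, equation (4.1.2) becomes
$$M_{yx}=(d_y-t)f_yh_x,\qquad\tilde M_{yx}=d_yf_yh_x.\tag{4.1.4}$$
Since $M-t-\tilde M=Z/\rho$, it follows that
$$Z=-t\rho fh^T,\qquad\tilde M=M-t+tfh^T.$$

By (4.1.4), $M_{yx}=0$ exactly when $-y\prec x$. By transposition, this happens exactly when $-x\prec y$. So negation reverses the order on $\Omega$. In particular there is at most one class $I_0=-I_0$, and it lies in the middle.

If $I_0$ is $\{0\}$ or an isolated pair, then (4.1.4) shows that $M_{wz}\tilde M_{zy}=0$ for $w,y\in I_0$ and $z\notin I_0$. Hence
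$$M_{I_0I_0}\tilde M_{I_0I_0}=q.\tag{4.1.5}$$

**Step 2: the weight zero.** Take $x=0$. Then $f'=f/(qH_0)$, so (4.1.1) gives $k_y=1/H_0$, and (4.1.3) gives $H_0^2=1$. The component along $A_0$ gives $M_{00}=H_0(M_{00}-t+tH_0)$.

If $H_0=-1$, it follows that $M_{00}=t$. In that case $I_0=\{0\}$ by Lemma 2.3, and (4.1.5) gives $-t^2=q$, that is, $q^2-q+1=0$.

**Step 3: the diagonal of $M$.** For every $x$ we have $k_yM^x_{-x,y}=-b_yh_y/h_x$. This follows from (2.2.5) if $x\ne0$, and from Step 2 if $x=0$. So (2.2.2) gives
$$(d_y-b_y)M_{yy}=b_y(t-d_y)(H_y-1).$$
Choose $X_a$ and $m_a$ so that the $\beta$'s are those of Section 1.4, and let $\bar c_{wz}$ be the limit of $c_{wz}$. Unless $y=0$ or $y$ belongs to an isolated pair, some $x$ has $d_y\ne b_y$. By (2.2.7) and (4.1.4), we obtain
$$M_{wz}=\bar c_{wz}(f_wh_z-\delta_{wz})\qquad((w,z)\ne(0,0)),\tag{4.1.6}$$
except possibly on the diagonal of an isolated pair.

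Let $I_0=\{\pm a\}$ be an isolated pair, and put $e_\pm=M_{\pm a,\pm a}$, $H_\pm=H_{\pm a}$. Equation (4.1.5) gives
$$e_\pm+qe_\mp=qt(1-H_\mp),\qquad e_+e_-=q^2(H_+H_--1).$$
Eliminating $H_\pm$, we find that $e_++e_-$ is $0$ or $1-q^2$. For $x=a$, the entries of $\Theta$ in row $A_{-a}$ and columns $A_{\pm a}$ give
$$e^a_-(1-e_+)=e_-,\qquad e_-(1-e_-)=q^2H_+H_-e^a_-.$$

If $e_++e_-=0$, these equations force $e_\pm=0$ and $H_\pm=1$. Then (4.1.6) holds for any $X_a$.

Otherwise write $e_+=(1-q^2)/(1-\eta)$. Then $\eta^a=\eta/q^2$, and by (2.2.1) $\eta$ is invariant under shifts by the weights $x\neq\pm a$. Now (4.1.6) holds with $X_a^2=\eta$. If $\eta$ is $0$ or $\infty$, this means that we split $I_0$ into two classes, with $m_a=\mp1$.

**Step 4: solving for $H$.** The rows $w\ne0$ of $Mf=\rho f$ form a linear system for the $H_z$, $z\ne0$. Its matrix $(\bar c_{wz})$ is block antitriangular with Cauchy blocks, hence invertible. The row $w=0$ then determines $M_{00}$.

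Suppose $0\notin\Omega$ or $H_0=1$. In Section 3.1 take $\varepsilon=0$, and choose $\kappa$ to produce the given $\rho$. The functions (3.1.1) have limits as $L\to\infty$, and these limits solve the system. So $M$ is diagonally conjugate to the limit of the matrix of Lemma 3.1. Comparing the two formulas for $Z$ gives $\Delta=q$. By Lemma 2.4, $R$ is equivalent to a degeneration of type $\mathsf B$, $\mathsf C$ or $\mathsf D$.

Suppose $H_0=-1$. The rows $w\succ0$ determine $H_z/\rho$ for $z\prec0$, with the same values as in type $\mathsf B$. The row $w=0$ therefore gives $\rho=q^nM_{00}$, as it does in type $\mathsf B$. So $\rho=tq^n$, and $M$ is determined up to diagonal conjugation. By Lemma 2.4, $R$ is equivalent to a matrix of type $\mathsf B^*$.

### 4.2. Diagonal blocks when $Z=0$

In this section $t$ may be zero. A *cell* is a set $I\cup-I$, where $I\subset S$ is a class.

**Lemma 4.1.** *The arrows between distinct cells form no oriented cycle. If $t=0$, or if the cell contains the minimal class of $S$, then the arrows joining it to other cells are all incoming or all outgoing.*

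*Proof.* Let $I$ be the minimal class of $S$, or any class if $t=0$. For an isolated pair, let $I$ be one of its elements. Put $S'=S\setminus(I\cup-I)$.

By (R1), an arrow from $S'$ to one element of $I$ gives arrows to all its elements, and likewise in the other direction. By (R3), both directions cannot occur.

Suppose $I\neq-I$ and no arrow goes from $S'$ to $I$, that is, $M_{-I,S'}=0$. Then $Z=0$ gives $M_{-I,I}M_{I,S'}=0$, so $M_{I,S'}=0$. The other case is the transpose of this one.

Thus $M$ is block triangular, and its block on $S'$ again satisfies the Hecke relation. We repeat the argument on $S'$. $\square$

Consequently the diagonal block of $M$ on each cell satisfies the Hecke relation. Filtering $V$ by cells and passing to the associated graded shows that $\sigma$ restricts to a solution on each cell. It also restricts to a solution on the complement of the minimal cell.

On an isolated pair we obtain a $gl_2$ solution. Thus $\beta_{a,-a}:=M_{aa}$ satisfies (2.1.1), the last identity there coming from (2.2.1). If $M_{aa}\in\{0,t\}$, we split the pair into two classes. Otherwise it carries type $\mathsf T$, or the rational type $\mathsf C$ if $t=0$.

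**Lemma 4.2.** *Let $I\subset S$ be a class.*

*1. If $I\ne-I$, and $I\prec-I$ in case $t\ne0$, then*
$$M_{II}=t,\qquad M_{-I,-I}=0,\qquad M_{I,-I}=qM_{-I,I}^{-1}.$$

*2. If $I=-I$, then $M_{II}$ is diagonally conjugate to the matrix $M$ of a basic twisted R-matrix. For $t=0$ it is diagonally conjugate to that of a rational block with $m=0$.*

*Proof.* 1. Split pairs have been treated. If $I=\{y\}$ and $x$ lies between $y$ and $-y$, apply (2.2.2) to the diagonal entries at $\pm y$. Its right side vanishes by Lemma 4.1, which gives the claim.

Let $|I|\ge2$. For distinct $x,y\in I$, equation (2.2.2) with $w=y$ and its transpose show that
$$M_{yy}=t\iff M_{yx}=0\iff M_{xy}=0.$$
So $M_{II}-t$ is zero or has no zero entries. The same holds for $M_{-I,-I}$. Now take $x\in I$, $w\in I\setminus\{x\}$ and $y\in-I\setminus\{-x\}$. Then (2.2.2) gives $M_{-x,y}M_{wx}=0$. So one of the two matrices vanishes, and the Hecke relation gives the rest.

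2. The class $\{0\}$ has $M_{00}\in\{1,-q\}$, and pairs have been treated. Let $|I|\ge3$, and write $M$ for the block.

Suppose $t\ne0$. With $X=\mathrm{diag}(X_z)$, Lemma 2.3 gives
$$MX-Y(M-t)=tYfh^T,\qquad XM-(M-t)Y=tfh^TY.$$
Multiply the first identity by $M-t$ on the left and by $M$ on the right. Its left side becomes $q$ times the left side of the second. So $(M-t)Yf$ is proportional to $f$, that is, $Mf=\rho Yf$ for some $\rho\ne0$.

This is an invertible Cauchy system for the $H_z=f_zh_z$. Hence $M$ is diagonally conjugate to the matrix of Lemma 3.1 with $\varepsilon=1$, and $Z=0$ gives $\Delta=q$.

If $0\notin I$, we must still show that the $\mu_a$ are quasiconstants. By (3.1.1), $g(X_y)\in K$. By (2.2.1), $g(X_y)$ is invariant under shifts by $x\ne\pm y$. Since $g(X_y)\ne g(-X_y)$, we get $X_y\in K$ and $X^x_y=X_y$. The products $\mu_a\mu_b$ are quasiconstants and $|I|\geq4$, so the claim follows.

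Suppose $t=0$. With $\xi=\mathrm{diag}(x_z)$, Lemma 2.3 gives $M-\xi M-M\xi+1=fh^T$. The left side is unchanged by conjugation by $M$, so $Mf=\pm f$. For each sign this is an invertible Cauchy system. The two solutions are the rational types $\mathsf D$ and $\mathsf C$, or the two rational forms of type $\mathsf B$. $\square$

### 4.3. The exceptional summand

Let $t\ne0$ and $Z=0$. By Lemma 2.1 and (R1), negation reverses the order of the ends of every arrow, except in the following situation.

**Lemma 4.3.** *Suppose $\{0\}$ is a class, and an arrow joins $0$ to a weight $a$ such that $a$ and $-a$ lie on the same side of $0$. Then $q^2+q+1=0$, and $0$ belongs to an interval of $\Omega$ joined to no other weight by an arrow. On this interval $M$ is diagonally conjugate to a matrix of type $\mathsf T^*$.*

*Proof.* Replacing $\sigma$ by $\sigma^{-1}$ preserves the arrows and reverses the order. Using this and transposition, assume $0\to a$ and $0\prec\pm a$.

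No arrow ends at $0$. Indeed, if $z\to0$, then $z\ne\pm a$ by Lemma 4.1, and (R3) gives $z\prec0$ and $z\to a$. Hence $0\prec-a\prec-z$. Then (R2) gives $a\to0$, contrary to Lemma 4.1.

By (R1) and (R2), we conclude:

$(*)$ The weight $0$ lies neither between the ends of an arrow joining nonzero weights, nor between their negatives.

Among all $a$ with $0\to a$ and $0\prec\pm a$, choose one whose cell $I\cup-I$ receives no arrow from the cell of another. By (R1), (R2) and $(*)$, this cell is an interval immediately following $0$. For the same reason, $Z=0$ shows that the vector $u_w=M_{w0}$, restricted to the cell, is an eigenvector of its block with eigenvalue $t-M_{00}$.

If $I\prec-I$ and $|I|\ge2$, then $0\to a$ for some $a\in I$. Rule (R2) gives an arrow from $-I$ to $I$, contrary to $M_{-I,-I}=0$.

If $I=-I$ and $|I|\ge3$, then (2.2.2) with $y=0$ and Lemma 2.3 show that $u$ is proportional to $f$. This contradicts $Mf=\rho Yf$.

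So the cell is $\{\pm a\}$, and $u_{\pm a}\ne0$. Choose $x=\pm a$ with $\beta_{x,-x}\ne0$. Equations (2.2.4) and (2.2.5) with $y=0$ give
$$M_{-x,x}u_x=(\beta_{x,-x}-1)u_{-x}.$$
So the eigenvalue is $-q$, and $M_{00}=1$. For the middle weight $0$, the transpose of (2.2.4) now gives $k_{\pm a}=q$, while (2.3.2) gives $k_{\pm a}^{-2}=q$. Hence $q^3=1$.

By Lemma 2.1 and $(*)$, no arrow joins $\pm a$ to another nonzero weight. If $0\to b$ with $b\ne\pm a$, then (R1) and (R2) force $\pm b\prec0$. The argument above, with the order reversed, shows that $\pm b$ is a pair immediately preceding $0$. The eigenvector condition determines $u$ on each pair up to a factor, which proves the last statement. $\square$

### 4.4. End of the proof of Theorem 1.1

Let $t\ne0$ and $Z=0$. We show by induction on the number of cells that $\sigma$ has the same $\beta$'s as an ordered sum, and a diagonally conjugate $M$.

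The classes outside $S$ are $gl$ summands. The interval of Lemma 4.3, if present, is a summand of type $\mathsf T^*$. By (R1) it cannot lie inside another segment, so we set it aside. Negation then reverses the order of the ends of every arrow.

Let $I$ be the minimal class of $S$, and put $S'=S\setminus(I\cup-I)$. By induction the claim holds on $\Omega\setminus(I\cup-I)$. Consecutive classes of a segment are joined by arrows, by (1.4.1). So (R1) and Lemma 4.1 show that no element of $\pm I$ lies inside a segment.

If no arrow joins $\pm I$ to $S'$, then $I\cup-I$ is a new summand, by Lemmas 2.3 and 4.2.

Otherwise, transposing if necessary, we have an arrow from $S'$ to some $x\in I$. Then $I\prec-I$. Let $J$ be the minimal class of $S'$, and take $j\in J$, nonzero if possible. We claim that the single entry $M_{-x,j}$ determines all entries between $\pm I$ and $S'$, given the diagonal blocks on $\pm I$ and $S'$.

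- For $y\in S'\setminus\{\pm j\}$, equation (2.2.2) with middle weight $j$ reads
$$\beta_{jy}M_{-x,y}=k_yM^j_{-j,y}M_{-x,j},\qquad\beta_{jy}\ne0.$$
The coefficient on the right is known by (2.2.5). If $J=\{0\}$ it vanishes, since $\{0\}$ is then a whole summand of $S'$.
- For $y=-j$, the transposes of (2.2.4) and (2.2.5) give
$$M_{jj}M_{-x,-j}=M_{j,-j}M^j_{-j,-j}M_{-x,j}.$$
Here $M_{jj}\ne0$ if $J\ne-J$ or $J=\{\pm j\}$. If $J=-J$ and $|J|\ge3$, use instead the previous equation with $-j$ in place of $j$ and $y\in J\setminus\{\pm j\}$.
- The other rows of $M_{-I,S'}$ follow from (2.2.2) with middle weight $x$.
- The Hecke relation gives $M_{-I,I}M_{I,S'}=M_{-I,S'}(t-M_{S'S'})$, which determines $M_{I,S'}$.

In particular $j\to x$. By (R1) and the minimality of $J$, no weight lies strictly between $I$ and $J$. If $e$ lay strictly between $-J$ and $-I$, then (R2) would give $j\to-e$. Since $j\preceq-e$, this would force $e\preceq-j$, a contradiction.

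So $I$ and $-I$ are adjacent to the two ends of the summand containing $J$. Enlarge that summand by $\pm I$. By (1.4.1), one of the two choices for the new increment of $l$ produces the arrow $j\to x$, and the old block is unchanged up to diagonal conjugation. A common rescaling of the indices in $\pm I$ matches the entry $M_{-x,j}$. By the claim, all entries then agree. This completes the induction.

It remains to apply Lemma 2.4. Its condition on $k_y$ follows from Lemma 2.3 if the class of $0$ has other elements. If $\{0\}$ is a class, then $M_{00}\in\{1,-q\}$ differs from $0$ and $t$, so (2.2.4) or its transpose determines $k_y$. Theorem 1.1 is proved. $\square$

### 4.5. End of the proof of Theorem 1.2

Here $t=0$ and $Z=0$. By Lemmas 2.3, 4.1 and 4.2, the cells carry rational blocks up to diagonal conjugation, and each cell is a source or a target. The classes outside $S$ carry rational $gl$ blocks.

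Let $w$ lie in a target, and let $J$ be a class of a source. For $x,y\in J$ with $x\ne0,\pm y$, equations (2.2.2) and (2.2.5) give $M_{wy}/h_y=M_{wx}/h_x$. If $J=\{\pm j\}$ has type $\mathsf C$, the transpose of (2.2.4) gives the same proportionality. The same argument applies to columns. Thus, after diagonal conjugation, $M$ has the form (1.7.1) with $\kappa_{IJ}\in K$.

Compare $\sigma$ with the solution (1.7.1) in which every nonzero $\kappa_{IJ}$ is replaced by $1$. For both solutions $k_y=1$ whenever $y$ is joined to $0$, by Lemma 2.3 or by (2.2.4) with $M_{00}=\pm1$. Apply Lemma 2.4 with a forest that contains a spanning tree of each cell. After the resulting gauge transformation, the $\alpha$'s and the diagonal blocks agree, and the $\kappa_{IJ}$ are quasiconstants. Theorem 1.2 is proved. $\square$
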